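\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zero-dimensional density of states]{Almost sure zero-dimensionality of the density of states for quasicrystal Hamiltonians beyond the Sturmian class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Qu proved that the density of states of a strongly coupled Sturmian Hamiltonian has positive dimension for almost every frequency. We show that arbitrarily small perturbations destroy this property. We consider Jacobi operators sampled from a circle rotation by step functions. They include sums of two or more Sturmian potentials with a common frequency, and arbitrary step potentials combined with a non-constant step hopping. For these two families, at every coupling, for almost every frequency and almost every position of the discontinuities, the density of states is carried by a set of packing dimension zero. For almost every phase the spectral measures are singular continuous and zero-dimensional, and wave packets spread more slowly than any power of time. The proof finds, at a positive proportion of scales, periodic approximants whose bands do not match, and then uses the fact that the partial quotients of a typical number have infinite mean.
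\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge1$ and three vectors $\tau,\mu,\lambda\in\R^m$, the \emph{couplings}, with $\sum_l\tau_l=\sum_l\mu_l=0$. Given a \emph{frequency} $\alpha\in[0,1]$, a vector of \emph{cuts} $\beta\in[0,1]^m$ and a \emph{phase} $\theta\in\R$, put
\begin{equation}\label{def-h}
h_n:=\lfloor (n\alpha+\theta)\one+\beta\rfloor\in\Z^m ,
\end{equation}
where $\one=(1,\dots,1)$ and integer parts are taken coordinatewise. We study the operator on $\ell^2(\Z)$ given by
\begin{equation}\label{def-H}
\begin{gathered}
(H_{\alpha,\beta,\theta}\psi)_n:=b_{n+1}\psi_{n+1}+b_n\psi_{n-1}+v_n\psi_n,\\
b_n:=\exp\langle\tau,h_n\rangle,\qquad v_n:=\langle\mu,h_n\rangle+\langle\lambda,h_{n+1}-h_n\rangle .
\end{gathered}
\end{equation}
The numbers $\langle\tau,h_n\rangle$ and $\langle\mu,h_n\rangle$ are the values at $n\alpha+\theta$ of step functions on $\R/\Z$ which jump by $\tau_l$ and $\mu_l$ at $-\beta_l$. The $l$-th coordinate of $h_{n+1}-h_n$ is $\chi_{[1-\alpha,1)}(n\alpha+\theta+\beta_l \bmod 1)$. So the case $m=1$ is the \emph{Sturmian Hamiltonian} with coupling $\lambda$.

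The \emph{density of states measure} (DOS) $\NN_{\alpha,\beta}$ is determined by
\begin{equation}\label{def-dos}
\int f\,d\NN_{\alpha,\beta}=\int_0^1\langle\delta_0,f(H_{\alpha,\beta,\theta})\delta_0\rangle\,d\theta .
\end{equation}
Its distribution function $N_{\alpha,\beta}$ is continuous. For irrational $\alpha$ the spectrum $\Sigma_{\alpha,\beta}$ does not depend on $\theta$ and is the support of the DOS.

We write $\dim_H$, $\dim_P$ and $\overline\dim_B$ for Hausdorff, packing and upper box dimension. A measure $\nu$ is \emph{exact-dimensional} with dimension $d$ if $\log\nu(B(E,r))/\log r\to d$ as $r\to0$ for $\nu$-a.e.\ $E$. A finite measure carried by a set of packing dimension zero is exact-dimensional with dimension zero, see \cite[Chapter 10]{Fal}.

\subsection{Background and previous results}

Positive fractal dimensions and power-law transport are usually regarded as the signature of a one-dimensional quasicrystal. The rigorous evidence comes mainly from Sturmian Hamiltonians. If the partial quotients of $\alpha$ have bounded averages, the spectral measures have positive Hausdorff dimension at every coupling \cite{DKL}. For the golden mean, the DOS is exact-dimensional with dimension in $(0,1)$ at every coupling \cite{DGY}. These frequencies form a null set. For typical frequencies, Damanik and Gorodetski \cite{DG} showed that the dimension of the spectrum is almost surely constant when $\lambda\ge24$. Cao and Qu identified the constant and also treated the DOS.

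\medskip
\noindent\textbf{Theorem A} (\cite{CQ}). {\it Let $m=1$. There is a function $d:[24,\infty)\to(0,1)$ such that, for Lebesgue a.e.\ $\alpha$ and all $\lambda\ge24$, the DOS is exact-dimensional with dimension $d(\lambda)$.}
\medskip

The last question in \cite[Section 6]{DG} asks for which other sampling functions such frequency-independent quantities exist. On the basis of Theorem A, Qu and Wang \cite{QW} expect a positive almost sure dimension for the DOS of the critical almost Mathieu operator as well.

The closest relatives of the Sturmian potential are the other step functions. They describe cut-and-project chains with general windows. At a qualitative level they behave like Sturmian Hamiltonians: typically there are no eigenvalues \cite{DP}, and the spectrum is a Cantor set of measure zero \cite{DL,BP}. As far as we know, the dimension of their DOS has not been determined for typical parameters at any coupling. The Sturmian analysis rests on a trace map with two-dimensional invariant surfaces, which is no longer available when the discontinuities lie on different orbits.

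\subsection{Main results}

We call an index $l\in\{1,\dots,m\}$ \emph{hyperbolic} if
\begin{equation}\label{def-hyp}
\lambda_l(\lambda_l-\mu_l)\ge0\qquad\text{and}\qquad |\tau_l|+\lambda_l(\lambda_l-\mu_l)>0 .
\end{equation}
The name is explained by Lemma \ref{flip}. The two basic cases are a jump of the hopping ($\tau_l\ne0=\lambda_l$) and a Sturmian term ($\lambda_l\ne0=\mu_l$). A Sturmian Hamiltonian has one hyperbolic index. We show that a second one changes the dimension to zero.

\begin{theorem}\label{main-dim}
Assume that at least two indices are hyperbolic. Then there is a set $\mathbb P\subset[0,1]^{m+1}$ of full Lebesgue measure such that the following hold for every $(\alpha,\beta)\in\mathbb P$.

(1) There is a Borel set $Z\subset\Sigma_{\alpha,\beta}$ with $\NN_{\alpha,\beta}(Z)=1$ and $\dim_PZ=0$. In particular, the DOS is exact-dimensional and
\[
\dim_H\NN_{\alpha,\beta}=\dim_P\NN_{\alpha,\beta}=0 .
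\]

(2) For a.e.\ $\theta$, all spectral measures of $H_{\alpha,\beta,\theta}$ are singular continuous and are carried by $Z$.
\end{theorem}

The second theorem concerns solutions and dynamics. The one-step transfer matrices $T_j(E)$ are defined in \eqref{def-T}.

\begin{theorem}\label{main-dyn}
Under the same assumption, the following hold for every $(\alpha,\beta)\in\mathbb P$.

(1) For $\NN_{\alpha,\beta}$-a.e.\ $E$, the transfer matrices grow faster than any power, uniformly in the phase:
\[
\lim_{n\to\infty}\frac1{\log n}\,\min_\theta\,\max_{1\le j\le n}\log\|T_{j-1}(E)\cdots T_0(E)\|=\infty .
\]

(2) For a.e.\ $\theta$, every $\psi\in\ell^2(\Z)$ and every $\rho>0$,
\[
\lim_{t\to\infty}\sum_{|n|>t^\rho}\big|\langle\delta_n,e^{-itH_{\alpha,\beta,\theta}}\psi\rangle\big|^2=0 .
\]
\end{theorem}

\begin{corollary}\label{examples}
The conclusions of Theorems \ref{main-dim} and \ref{main-dyn} hold for the following operators.

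(1) Schr\"odinger operators with potential
\[
v_n=\lambda_1\chi_{[1-\alpha,1)}(n\alpha+\theta\bmod1)+\lambda_2\chi_{[1-\alpha,1)}(n\alpha+\theta+\beta\bmod1),
\]
for any $\lambda_1,\lambda_2\ne0$ and a.e.\ $(\alpha,\beta)\in[0,1]^2$.

(2) Jacobi operators with $b_n=b(n\alpha+\theta)$ and $v_n=v(n\alpha+\theta)$, where $b>0$ and $v$ take arbitrary prescribed values on the arcs of a partition of the circle into $m$ arcs and $b$ is not constant, for a.e.\ $\alpha$ and a.e.\ partition.
\end{corollary}

Indeed, (1) is the case $m=2$, $\tau=\mu=0$, up to a translation of $\theta$. In (2), an affine change of the operator brings it to the form \eqref{def-H} with $\lambda=0$, and a non-constant step function on the circle has at least two jumps.

\begin{remark}
(i) Take $\lambda_1\ge24$ in Corollary \ref{examples}(1). The almost sure dimension of the DOS is $d(\lambda_1)>0$ for $\lambda_2=0$, and it is $0$ for every $\lambda_2\ne0$. So Theorem A is unstable, and one hyperbolic index is not enough in Theorem \ref{main-dim}. The choice $\beta=0$ shows that some cuts must be excluded.

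(ii) The potential in Corollary \ref{examples}(1) has linear complexity, and its partial sums stay within $|\lambda_1|+|\lambda_2|$ of their mean values. The loss of dimension is therefore not caused by growing fluctuations of the potential.

(iii) For the critical almost Mathieu operator, the spectrum has Hausdorff dimension zero when the frequency is exponentially well approximated by rationals \cite{ALSZ}. Here the frequencies are typical, hence Diophantine, and even the packing dimension of the DOS vanishes.

(iv) No time average is taken in Theorem \ref{main-dyn}(2). The statement concerns the bulk of the wave packet and does not bound its moments.
\end{remark}

\subsection{Sketch of the main ideas}

Suppose that $\alpha$ is at distance about $1/(aQ^2)$ from a fraction $P/Q$, with $a$ large. Then the operator consists of $Q$-periodic stretches, each containing a number of periods proportional to $a$. In the Sturmian case all stretches are translates of one periodic operator, and only a fraction $O(1/a)$ of the states lies in its gaps. With two cuts, different periodic operators alternate. If a band of one overlaps a gap of another, we speak of a \emph{mismatch}. A fixed fraction of the states then meets barriers across which solutions grow by a factor $e^{ca}$.

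A partial quotient equals $a$ with probability of order $a^{-2}$. So the barriers contribute to the mean logarithmic growth per scale an amount of order
\[
\sum_a a^{-2}\cdot a^{-1}\cdot a<\infty\quad\text{(Sturmian case)},\qquad\sum_a a^{-2}\cdot a=\infty\quad\text{(mismatch)}.
\]
A series of the first kind appears in the large coupling asymptotics of $d(\lambda)$ in \cite{CQ}. The divergence of the second is the source of our results.

The difficulty is to find mismatches of a definite size at arbitrarily small scales and in every part of the spectrum. We use a dichotomy. If the transfer matrices at the current scale are large in every basis, then solutions have already grown a lot. Otherwise we pass to a limit and obtain a problem about four matrices in $SL(2,\R)$. Each hyperbolic index gives a trace that exceeds $2$ by a fixed amount at all scales, and Lemma \ref{algebra} shows that two such traces force a mismatch. A martingale law of large numbers, applied jointly to the frequency, the cuts and the value of the integrated density of states, adds up the contributions.

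We measure growth by the Gram determinant of solutions. This quantity and the estimates relating it to the resolvent go back to Jitomirskaya and Last \cite{JL} and to Killip, Kiselev and Last \cite{KKL}. For dynamical bounds from complex energies without time averaging, see \cite{DT}. Eigenvalue counting by finite rank perturbations over one approximate period is used for monotone potentials in \cite{JK}. Exponentially narrow bands near rational frequencies are familiar from Harper's equation \cite{HS}. Sweeping a circle with the powers of an elliptic matrix is a standard device in the dynamics on character varieties \cite{Go}.

\subsection{Further remarks}

Our theorems do not cover the purely diagonal case $\tau=\lambda=0$, for example a single window of generic length in the potential. There the trace in Lemma \ref{flip} equals $2$, and the corresponding matrix may tend to the identity along the scales. We leave this case open. We also do not determine the dimension of the set $\Sigma_{\alpha,\beta}$, and our set $\mathbb P$ may depend on the couplings.

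From now on the couplings are fixed, and the coordinates are ordered so that the indices $1$ and $2$ are hyperbolic. Constants depend only on $m$ and the couplings unless stated otherwise. On $\R^m$ we use the maximum norm and the standard basis $e_1,\dots,e_m$. We write $\N=\{1,2,\dots\}$.

Section \ref{sec-pre} collects estimates on Gram forms and periodic approximations. Section \ref{sec-growth} proves the growth estimate, assuming the mismatch lemma. Section \ref{sec-main} deduces the main theorems. Section \ref{sec-mismatch} proves the mismatch lemma.

\section{Preliminaries}\label{sec-pre}

\subsection{Blocks and their Gram forms}

The numbers $b_n$, $1/b_n$ and $|v_n|$ are bounded uniformly in $(\alpha,\beta,\theta)$. If $Hu=zu$ holds at the site $n$, then the vectors $U_n:=(u_n,b_nu_{n-1})^T$ satisfy $U_{n+1}=T_n(z)U_n$, where
\begin{equation}\label{def-T}
T_n(z):=B(b_{n+1})S(v_n-z),\qquad B(b):=\begin{pmatrix}0&-1/b\\ b&0\end{pmatrix},\quad S(y):=\begin{pmatrix}1&0\\ y&1\end{pmatrix}.
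\end{equation}
The matrix $T_n$ has determinant one and depends only on $(h_n,h_{n+1})$. We put $J:=B(1)$, so that $M^{-1}J=JM^T$ whenever $\det M=1$.

A \emph{block} of length $n$ is a string $w=(h_0,\dots,h_n)$ of consecutive terms of a sequence \eqref{def-h}. We identify blocks that differ by a shift of indices or by adding the same multiple of $\one$ to all entries. We write $ww'$ for $w$ followed by $w'$, the last entry of $w$ being the first entry of $w'$. For real $E$ let $\xi_0:=(1,0)^T$ and $\xi_j:=(T_{j-1}(E)\cdots T_0(E))^T\xi_0$. Define
\[
M_w(z):=T_{n-1}(z)\cdots T_0(z),\qquad \Gamma_w(E):=\sum_{j=0}^{n-1}\xi_j\xi_j^T,\qquad \|w\|_E:=\sqrt{\det\Gamma_w(E)} .
\]
Thus $U_0^*\Gamma_wU_0=\sum_{j=0}^{n-1}|u_j|^2$ for a solution at energy $E$, and $\|w\|_E\ge1/b_1$ if $n\ge2$. We have
\begin{equation}\label{concat}
M_{ww'}=M_{w'}M_w,\qquad \Gamma_{ww'}=\Gamma_w+M_w^T\Gamma_{w'}M_w .
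\end{equation}
A \emph{change of frame} by $R\in SL(2,\R)$ replaces $M_w,\xi_j,\Gamma_w$ by $R^{-1}M_wR$, $R^T\xi_j$, $R^T\Gamma_wR$ for all blocks at once. It preserves \eqref{concat}, $\tr M_w$ and $\|w\|_E$.

\begin{lemma}\label{gram}
Let $w$ be a block of length $n\ge2$, let $E\in\R$ and let $z\in\C$.

(1) If $w'$ is a sub-block of $w$, then $\|w'\|_E\le\|w\|_E$.

(2) In every frame, $\|M_w(z)\|\le\|M_w(E)\|\exp\big(|z-E|\tr\Gamma_w(E)\big)$.

(3) If $u$ is a solution at energy $z$, then
\[
U_0^*\Gamma_w(E)U_0\le\big(1+|z-E|\,\|w\|_E\big)^2\sum_{j=0}^{n-1}|u_j|^2 .
\]
In particular, $\|w\|_{E'}\ge\|w\|_E/4$ for real $E'$ with $|E'-E|\le1/\|w\|_E$.

(4) If $\tr M_w(E)=2\cos\phi(E)\in(-2,2)$, then $|\phi'(E)|\ge\|w\|_E$.

(5) If $r\ge1$, $w^{r+1}$ is a block and $|\tr M_w(E)|\ge2\cosh\gamma$ with $\gamma>0$, then $\|w^{r+1}\|_E\ge e^{r\gamma}\|w\|_E$.
\end{lemma}

\begin{proof}
Statement (1) follows from \eqref{concat}. Since $T_j(z)=T_j(E)(I-(z-E)J\xi_0\xi_0^T)$, we have
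\begin{equation}\label{product}
M_w(z)=M_w(E)\big(I-(z-E)J\xi_{n-1}\xi_{n-1}^T\big)\cdots\big(I-(z-E)J\xi_0\xi_0^T\big)
\end{equation}
in every frame. This gives (2). Applying \eqref{product} to the prefixes of $w$, we obtain
\[
u_j=\xi_j^TU_0-(z-E)\sum_{i<j}(\xi_j^TJ\xi_i)u_i .
\]
By the Cauchy--Binet formula, $\sum_{i<j}(\xi_j^TJ\xi_i)^2=\|w\|_E^2$. So the operator defined by the last sum has norm at most $\|w\|_E$, which proves (3).

By \eqref{product}, $(\tr M_w)'=-\tr(M_wJ\Gamma_w)$. In a frame where $M_w(E)=\cos\phi\,I\pm\sin\phi\,J$, this gives $|\phi'|=\frac12\tr\Gamma_w\ge\|w\|_E$, which is (4).

For (5), use a frame with $\Gamma_w=\|w\|_EI$ and write $M=M_w(E)^r$. By \eqref{concat}, $\Gamma_{w^{r+1}}\ge\|w\|_E(I+M^TM)$. Finally, $\det(I+M^TM)\ge\|M\|^2\ge e^{2r\gamma}$.
\end{proof}

For fixed $(\alpha,\beta)$, at most $m(n+1)$ different blocks of length $n$ occur as $\theta$ varies. We call them $(\alpha,\beta)$-blocks. For real $y\ge2$ define
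\begin{equation}\label{def-Lambda}
\Lambda_{\alpha,\beta}(E,y):=\min\{\log\|w\|_E:\ w\text{ is an $(\alpha,\beta)$-block of length }\lceil y\rceil\}.
\end{equation}
This function is continuous in $E$ and non-decreasing in $y$.

\subsection{Flips}

\begin{lemma}\label{flip}
There is $\sigma>0$ with the following property. Let $l$ be hyperbolic, and let the block $w'$ be obtained from the block $w$ by adding $e_l$ to a single entry $h_j$, which is neither the first nor the last. Then $\tr\big(M_{w'}(E)M_w(E)^{-1}\big)\ge2+\sigma$ for all $E\in\R$.
\end{lemma}

\begin{proof}
The change multiplies $b_j$ by $e^{\tau_l}$, adds $\lambda_l$ to $v_{j-1}$ and adds $\mu_l-\lambda_l$ to $v_j$. In the product $M_w$, the factor $B(b_j)$ is therefore replaced by $S(\mu_l-\lambda_l)B(e^{\tau_l}b_j)S(\lambda_l)$. So the trace in question is
\[
\tr\big(S(\mu_l-\lambda_l)B(e^{\tau_l}b_j)S(\lambda_l)B(b_j)^{-1}\big)=2\cosh\tau_l+\frac{\lambda_l(\lambda_l-\mu_l)}{e^{\tau_l}b_j^2}.
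\]
Now use \eqref{def-hyp} and the boundedness of $b_j$.
\end{proof}

For a Sturmian Hamiltonian this trace is $2+\lambda^2$, a form of the Fricke--Vogt invariant.

\subsection{Periodic approximations}

A \emph{periodic datum} is a pair $\omega=(P/Q,K)$, where $P/Q\in[0,1]$ is reduced, $Q\ge2$ and $K\in\{0,\dots,Q\}^m$. It defines the sequence
\[
h^\omega_n:=\lfloor(nP\one+K)/Q\rfloor
\]
and a $Q$-periodic Jacobi operator. Since $P$ and $Q$ are coprime, adding a multiple of $\one$ to $K$ only translates this operator. Let $D_\omega$ be the trace of the transfer matrix over one period, and write $\NN_\omega:=\NN_{P/Q,K/Q}$ and $N_\omega:=N_{P/Q,K/Q}$.

We use two facts from Floquet theory \cite[Chapter 7]{Te}. First, the set $\{|D_\omega|<2\}$ consists of $Q$ open intervals, the \emph{bands}. On the band with number $j\in\{0,\dots,Q-1\}$, the function $QN_\omega$ increases from $j$ to $j+1$, and $|D_\omega|=2|\cos(\pi QN_\omega)|$. Second, the restriction of the operator to $r$ full periods has $rQN_\omega(E)+O(1)$ eigenvalues in $(-\infty,E]$, with an absolute constant. This is seen by comparison with periodic boundary conditions.

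For arbitrary $(\alpha,\beta,\theta)$, put $\eta:=Q\alpha-P$. Since $\lfloor y/Q\rfloor=\lfloor\lfloor y\rfloor/Q\rfloor$, the sequence \eqref{def-h} satisfies
\begin{equation}\label{slow}
h_n=\lfloor(nP\one+K(n))/Q\rfloor,\qquad K(n):=\lfloor(n\eta+Q\theta)\one+Q\beta\rfloor .
\end{equation}

\begin{lemma}\label{ids}
There is $C_0\ge1$ such that, whenever $\omega=(P/Q,K)$ is a periodic datum and $|Q\alpha-P|\le1/Q$,
\[
\sup_E|N_{\alpha,\beta}(E)-N_\omega(E)|\le C_0\big(|Q\alpha-P|+|\beta-K/Q|\big).
\]
\end{lemma}

\begin{proof}
Count the eigenvalues in $(-\infty,E]$ of the restriction of $H_{\alpha,\beta,\theta}$ to $[0,n)$, average over $\theta$ and divide by $n$. The result tends to $N_{\alpha,\beta}(E)$. A perturbation of rank $r$ changes the count by at most $r$.

Replacing $\beta$ by $K/Q$ changes a given $h_j$ only on a set of phases of measure at most $m|\beta-K/Q|$. Each such change has rank at most $2$. So we may assume $\beta=K/Q$. Then $K(j)=K+\lfloor j\eta+Q\theta\rfloor\one$.

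Let $n$ be a multiple of $Q$ and cut $(h_0,\dots,h_n)$ into blocks of length $Q$. Call a block pure if $K(\cdot)$ is constant on it. At most $n|\eta|+1$ blocks are not pure. On such a block $K(\cdot)$ changes once, by $\pm\one$, so by \eqref{slow} it differs from a period of $h^\omega$ in at most $2m$ entries. Each maximal run of pure blocks consists of full periods of $h^\omega$. Decoupling the runs and the remaining blocks, we find $nN_\omega(E)+O(n|\eta|+1)$ eigenvalues.
\end{proof}

Let $\omega=(P/Q,K)$ and $\omega'=(P/Q,K\pm e_1)$ be periodic data. We call them \emph{neighbors}. For $0<\delta\le1/8$ and $a\ge16/\delta$ define
\begin{equation}\label{def-U}
\mathcal U(\omega,\omega',\delta,a):=\Big\{(\alpha,\beta):\ \frac1{2aQ}<Q\alpha-P\le\frac1{aQ},\ \ |Q\beta-K\mp\delta e_1|\le\frac\delta4\Big\}.
\end{equation}
For these parameters the DOS is close to that of $\omega$, while long stretches of $\omega'$ are still present.

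\begin{lemma}\label{stretch}
Let $(\alpha,\beta)\in\mathcal U(\omega,\omega',\delta,a)$.

(1) $\sup_E|N_{\alpha,\beta}(E)-N_\omega(E)|\le2C_0\delta/Q$.

(2) Every $(\alpha,\beta)$-block of length at least $4aQ$ contains at least $\delta a/2-2$ consecutive periods of $h^\omega$, and at least as many of $h^{\omega'}$.

(3) If $|D_{\omega'}(E)|\ge2\cosh\gamma$ with $\gamma>0$, then
\[
\Lambda_{\alpha,\beta}(E,4aQ)-\Lambda_{\alpha,\beta}(E,Q)\ge\gamma\delta a/4 .
\]
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma \ref{ids}. For (2), write $y=n\eta+Q\theta\bmod1$. If $y\in(1/4,3/4)$, then $K(n)\in K+\Z\one$. If $\mp y\in(\delta/4,3\delta/4)$ modulo $1$, then $K(n)\in K\pm e_1+\Z\one$. Along a block of length $4aQ$, the point $y$ goes around the circle at least twice, in steps of size $\eta\le1/(aQ)$. Hence each of the two arcs gives a sub-block of length at least $\delta aQ/2-2$, and (2) follows from \eqref{slow}.

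By (2), every $(\alpha,\beta)$-block of length at least $4aQ$ contains $w^{r+1}$, where $w$ is a period of $h^{\omega'}$ and $r\ge\delta a/2-3\ge\delta a/4$. Here $w$ is itself an $(\alpha,\beta)$-block of length $Q$. So (3) follows from Lemma \ref{gram}(1) and (5).
\end{proof}

\section{Almost sure growth of the Gram determinants}\label{sec-growth}

Both main theorems will be derived from the next statement.

\begin{proposition}\label{growth}
For Lebesgue a.e.\ $(\alpha,\beta)$ and $\NN_{\alpha,\beta}$-a.e.\ $E$,
\[
\lim_{y\to\infty}\frac{\Lambda_{\alpha,\beta}(E,y)}{\log y}=\infty .
\]
\end{proposition}

\subsection{The children of a periodic datum}

A \emph{base} is a periodic datum $\omega_0=(p/q,k)$ with $k_l\le q-2$ for all $l$. Let $A_0,A_1,A_2$ be the blocks $(h_0,\dots,h_q)$ of the three data
\[
(p/q,k),\qquad(p/q,k+e_1),\qquad(p/q,k+e_1+e_2).
\]
Increasing $k_l$ by one changes $\lfloor(np+k_l)/q\rfloor$ exactly when
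\begin{equation}\label{flipsite}
np+k_l+1\equiv0\pmod q .
\end{equation}
This is one residue class of $n$, and it is not the class of $0$. So the three blocks have the same first and last entries, and Lemma \ref{flip} gives
\begin{equation}\label{two-traces}
\tr\big(M_{A_1}M_{A_0}^{-1}\big)\ge2+\sigma,\qquad\tr\big(M_{A_2}M_{A_1}^{-1}\big)\ge2+\sigma
\end{equation}
at all real energies.

\begin{lemma}\label{children}
Let $\omega_0$ be a base. There are a block $Y$ and periodic data $\omega(i_0,i_1,i_2)=(P/Q,K)$, for $(i_0,i_1,i_2)\in\N^3$, with the following properties.

(1) $A_0^{i_0}A_1^{i_1}A_2^{i_2}Y$ is a period of $h^{\omega(i_0,i_1,i_2)}$.

(2) $qP-pQ=1$, $\ q\le Q-(i_0+i_1+i_2)q<2q$, and
\[
|K/Q-k/q|\le(i_1+i_2+2)/Q\le1/q .
\]

(3) $\omega(i_0+1,i_1,i_2)$ and $\omega(i_0,i_1+1,i_2)$ are neighbors.
\end{lemma}

\begin{proof}
Choose $q'\in[q,2q)$ with $pq'\equiv-1\pmod q$. Put $Q:=(i_0+i_1+i_2)q+q'$ and $P:=(pQ+1)/q$. For each $l$ let $n_l$ be the solution of \eqref{flipsite} with
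\[
n_1-i_0q\in(0,q),\qquad n_2-(i_0+i_1)q\in(0,q),\qquad n_l\in(Q-q,Q]\quad(l\ge3).
\]
Then $n_l\equiv Q(k_l+1)\pmod q$, so $K_l:=(Q(k_l+1)-n_l)/q$ is an integer. We have
\[
\frac{nP+K_l}Q=\frac1q\Big(np+k_l+1+\frac{n-n_l}Q\Big).
\]
For $0\le n\le Q$, the integer part of this number is $\lfloor(np+k_l)/q\rfloor$ if $n<n_l$, and $\lfloor(np+k_l+1)/q\rfloor$ if $n\ge n_l$. This proves (1), with a final block $Y$ of length $q'$ which does not depend on $(i_0,i_1,i_2)$. Statement (2) follows from $K_l/Q-k_l/q=(Q-n_l)/(qQ)$. Passing from $(i_0+1,i_1,i_2)$ to $(i_0,i_1+1,i_2)$ lowers $n_1$ by $q$ and leaves $P$, $Q$ and the other $n_l$ unchanged. So it adds $e_1$ to $K$.
\end{proof}

We call these data the \emph{children} of $\omega_0$. To test the size of the transfer matrices at scale $q$ we use the block
\[
V:=A_0^2A_1^2A_2^2YA_0 .
\]

\begin{lemma}[mismatch lemma]\label{mismatch}
For every $L\ge1$ there is $\nu=\nu(L)\in\N$ with the following property. Let $\omega_0=(p/q,k)$ be a base, and let $E_0\in\R$ satisfy
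\begin{equation}\label{bounded}
|D_{\omega_0}(E_0)|\le1\qquad\text{and}\qquad\|V\|_{E_0}\le e^L\min_{i=0,1,2}\|A_i\|_{E_0}.
\end{equation}
Then there are two neighboring children $\omega,\omega'$ with denominator $Q\le\nu q$, and a compact interval $\mathcal I$ in the band of $\omega_0$ containing $E_0$, such that
\[
\NN_\omega(\mathcal I)\ge\frac1{\nu Q}\qquad\text{and}\qquad|D_{\omega'}|\ge2\cosh\frac1\nu\ \text{ on }\mathcal I .
\]
\end{lemma}

The point is that $\nu$ does not depend on $q$. The proof is given in Section \ref{sec-mismatch}.

\subsection{A dichotomy at one scale}

For $x\in(0,1)$ let $E(\alpha,\beta,x)$ be the least solution of $N_{\alpha,\beta}(E)=x$. The map $x\mapsto E(\alpha,\beta,x)$ sends Lebesgue measure to $\NN_{\alpha,\beta}$. On the unit cube of points $(\alpha,\beta,x)\in\R^{m+2}$ we abbreviate
\[
\Lambda(y):=\Lambda_{\alpha,\beta}\big(E(\alpha,\beta,x),y\big).
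\]

A \emph{box of generation} $s\ge1$ is a product of a dyadic interval of length $4^{-s}$ for $\alpha$ and dyadic intervals of length $2^{-s}$ for the other $m+1$ variables. Denote its center by $(\alpha_c,\beta_c,x_c)$. The box is \emph{good} if there is a reduced fraction $p_0/q_0$ with
\[
2^s\le q_0<2^{s+1},\qquad|\alpha_c-p_0/q_0|\le2\cdot4^{-s}.
\]
By a rectangle we mean a product of intervals, and $|\RR|$ is its volume.

\begin{lemma}\label{dichotomy}
There are a constant $C_1$, and for each $L\ge1$ a constant $C_L\ge2$, such that every good box $\BB$ of generation $s$ has one of the following properties.

(a) There is a rectangle $\RR\subset\BB$ with $|\RR|\ge|\BB|/C_1$ on which
\[
\Lambda(C_12^s)-\Lambda(2^s)\ge L .
\]

(b) There is a reduced fraction $P/Q$ with $2^s\le Q\le C_L2^s$ such that, for every $a\ge C_L$, there is a rectangle $\RR_a\subset\BB$ with $|\RR_a|\ge|\BB|/(C_La)$ on which
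\[
\frac1{2aQ}<Q\alpha-P\le\frac1{aQ}\qquad\text{and}\qquad\Lambda(4aQ)-\Lambda(Q)\ge\frac a{C_L}.
\]
\end{lemma}

\begin{proof}
We first place a base near the center of $\BB$. By Dirichlet's theorem there is a reduced fraction $p_1/q_1$ with $q_1\le2^{s+6}$ and $|q_1\alpha_c-p_1|\le2^{-s-6}$. Either it equals $p_0/q_0$, or
\[
1\le q_1|q_0\alpha_c-p_0|+q_0|q_1\alpha_c-p_1|\le2^{2-s}q_1+2^{-5}.
\]
In both cases $q_1\ge2^{s-3}$, so $|\alpha_c-p_1/q_1|\le4^{-s}/8$. Put $C_2:=64C_0$ and choose $p/q$ with $pq_1-p_1q=1$ and $C_22^s\le q\le2C_22^s$. Then $|\alpha_c-p/q|\le4^{-s}/4$. Let $k:=\lfloor q\beta_c\rfloor$ and $j:=\lfloor qx_c\rfloor$. The datum $\omega_0:=(p/q,k)$ is a base, and $\BB$ contains all points with
\begin{equation}\label{inside}
|\alpha-p/q|\le2/q^2,\qquad|\beta-k/q|\le2/q,\qquad|x-j/q|\le3C_0/q .
\end{equation}
By Lemma \ref{children}(2), the first two inequalities hold on $\mathcal U(\omega,\omega',\delta,a)$ for every child $\omega$. Consider the middle of the $j$-th band,
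\[
\mathcal E:=\{E:\ j+\tfrac13\le qN_{\omega_0}(E)\le j+\tfrac23\},
\]
on which $|D_{\omega_0}|\le1$.

\smallskip
\emph{Case 1: $\|V\|_E>e^L\min_i\|A_i\|_E$ for all $E\in\mathcal E$.} Let $i_*:=\lceil96C_0\rceil$, $\omega:=\omega(i_*,2,2)$ and $\omega':=\omega(i_*-1,3,2)$, with denominator $Q$. Define
\[
\RR:=\mathcal U(\omega,\omega',\tfrac18,128)\times\Big[\frac{j+5/12}q,\frac{j+7/12}q\Big].
\]
By \eqref{inside}, $\RR\subset\BB$. The ratios $|\BB|/|\RR|$ and $Q/2^s$ are bounded independently of $L$. On $\RR$, Lemmas \ref{ids}, \ref{children}(2) and \ref{stretch}(1) give
\[
\sup|N_{\alpha,\beta}-N_{\omega_0}|\le\frac{7C_0}Q+\frac{C_0}Q\le\frac1{12q}.
\]
Hence $E:=E(\alpha,\beta,x)\in\mathcal E$. By Lemma \ref{stretch}(2), every $(\alpha,\beta)$-block of length $512Q$ contains six periods of $h^\omega$, and so contains $V$. In particular $A_0,A_1,A_2$ are $(\alpha,\beta)$-blocks of length $q$. Therefore
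\[
\Lambda(512Q)\ge\log\|V\|_E\ge L+\Lambda(q),
\]
and (a) holds.

\smallskip
\emph{Case 2: some $E_0\in\mathcal E$ satisfies \eqref{bounded}.} Take $\omega,\omega',\mathcal I$ from Lemma \ref{mismatch}, with common frequency $P/Q$. Let $\mathcal X$ be the interval of length $1/(3\nu Q)$ concentric with the interval $N_\omega(\mathcal I)$. Put $\delta:=1/(8C_0\nu)$ and
\[
\RR_a:=\mathcal U(\omega,\omega',\delta,a)\times\mathcal X\qquad(a\ge16/\delta).
\]
Since $\sup|N_\omega-N_{\omega_0}|\le2C_0/q$ and $\mathcal I$ lies in the $j$-th band of $\omega_0$, \eqref{inside} shows that $\RR_a\subset\BB$. The ratios $|\BB|/(a|\RR_a|)$ and $Q/2^s$ are bounded in terms of $L$. On $\RR_a$ we have $\sup|N_{\alpha,\beta}-N_\omega|\le1/(4\nu Q)$. So the value of $N_\omega$ at $E(\alpha,\beta,x)$ is interior to $N_\omega(\mathcal I)$, which implies $E(\alpha,\beta,x)\in\mathcal I$. Lemma \ref{stretch}(3) now gives $\Lambda(4aQ)-\Lambda(Q)\ge\delta a/(4\nu)$, and (b) holds.
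\end{proof}

\subsection{Proof of Proposition \ref{growth}}

Fix $L\ge1$, and let $D\in\N$ be a number to be chosen in terms of $L$. Put $a_i:=2^iC_L$ for $1\le i\le D$. For each good box fix one alternative of Lemma \ref{dichotomy} and its rectangles. In alternative (b), the rectangles $\RR_{a_1},\dots,\RR_{a_D}$ are disjoint.

The relative volumes of all these rectangles, and hence their relative side lengths, are bounded below. So there is $r=r(L,D)$ such that each rectangle in a box of generation $s$ contains a union of boxes of generation $s+r$ with at least half its volume. We replace each rectangle by such a union.

Define two functions $X_s,X'_s$ on the cube. On a good box of generation $s$ put
\[
X_s:=L\chi_\RR\ \text{ in alternative (a)},\qquad X'_s:=\sum_{i=1}^D\frac{a_i}{C_L}\chi_{\RR_{a_i}}\ \text{ in alternative (b)}.
\]
In all other cases let them be zero. If $X_s>0$, then $\Lambda$ increases by at least $X_s$ on the interval $[2^s,C_12^s]$. Every $y$ lies in at most $m_1:=1+\log_2C_1$ of these intervals. If $X'_s>0$, then $\Lambda$ increases by at least $X'_s$ on the corresponding interval $[Q,4aQ]$.

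\smallskip
\noindent\textbf{Claim.} At a given point of the cube, every $y$ lies in the latter interval for at most $m_L:=4+2\log_2C_L$ values of $s$.

\smallskip
\noindent$\lhd$ Consider two such intervals, with fractions $P/Q$ and $P'/Q'$, where $Q<Q'$. Put $\eta=Q\alpha-P$ and $\eta'=Q'\alpha-P'$. Then $Q'\eta-Q\eta'$ is a non-zero integer, $\eta>0$ and $0<Q\eta'<1$. Hence $Q'\eta\ge1$, so $Q'\ge aQ$. If both intervals contain $y$, it follows that $y/4\le Q'\le y$. Thus all denominators involved, apart from the least one, lie in $[y/4,y]$. Since $2^s\le Q\le C_L2^s$, the claim follows. \hfill$\rhd$

\smallskip
Put $F_s:=X_s/m_1+X'_s/m_L$. Since $\Lambda$ is non-decreasing, there is $C=C(L,D)$ with
\begin{equation}\label{sum}
\Lambda(C2^n)-\Lambda(2)\ge\frac12\sum_{s=1}^nF_s\qquad(n\ge1).
\end{equation}
Let $\mathcal F_s$ be the $\sigma$-algebra generated by the boxes of generation $s$. The average of $F_s$ over a good box is at least $L/(2C_1m_1)$ in alternative (a), and at least $D/(2C_L^2m_L)$ in alternative (b). Choose $D$ so that the second number exceeds the first. Then
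\[
\mathbb E[F_s\mid\mathcal F_s]\ge\frac L{2C_1m_1}\quad\text{on good boxes of generation }s .
\]
The functions $F_s$ are uniformly bounded and $\mathcal F_{s+r}$-measurable. So along each residue class of $s$ modulo $r$, the functions $F_s-\mathbb E[F_s\mid\mathcal F_s]$ are bounded martingale differences. Their Ces\`aro averages tend to zero almost everywhere.

It remains to count good boxes. If a convergent of $\alpha$ has its denominator $q_i$ in $[2^s,2^{s+1})$, then the box of generation $s$ containing $(\alpha,\beta,x)$ is good. Each such range contains at most two denominators. By L\'evy's theorem, $(\log q_i)/i\to\pi^2/(12\log2)$ for a.e.\ $\alpha$ \cite[Corollary 3.8]{EW}. Hence the good generations have lower density at least an absolute constant $c_0>0$ at almost every point. By \eqref{sum},
\[
\liminf_{y\to\infty}\frac{\Lambda(y)}{\log_2y}\ge\frac{c_0L}{4C_1m_1}\qquad\text{almost everywhere}.
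\]
The constants $c_0,C_1,m_1$ do not depend on $L$. Let $L\to\infty$ through the integers and apply Fubini's theorem. \qed

\section{Dimensional and dynamical consequences}\label{sec-main}

Let $\mathbb P$ be the set of $(\alpha,\beta)$ for which the conclusion of Proposition \ref{growth} holds and $\alpha$ is irrational with unbounded partial quotients. It has full measure. Fix $(\alpha,\beta)\in\mathbb P$ and omit it from the notation. Define the Borel sets
\begin{align*}
Z&:=\{E\in\Sigma:\ \Lambda(E,n)/\log n\to\infty\},\\
Z_{\kappa,n_0}&:=\{E\in\Sigma:\ \Lambda(E,n)\ge\kappa\log n\text{ for all integers }n\ge n_0\}.
\end{align*}
Then $\NN(Z)=1$, and $Z\subset\bigcup_{n_0}Z_{\kappa,n_0}$ for every $\kappa>0$. Formula \eqref{def-dos} holds with any $\delta_j$ in place of $\delta_0$. Therefore
\begin{equation}\label{carried}
\chi_Z(H_\theta)=I\qquad\text{for a.e.\ }\theta .
\end{equation}

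\subsection{Decay of the resolvent}

\begin{lemma}\label{decay}
For every $A\ge1$ there are $C,c>0$ with the following property. Let $E\in\Sigma$, $0<\epsilon\le1$ and $n\ge2$ satisfy $\Lambda(E,n)\ge\log(1/\epsilon)$. If $|\operatorname{Im}z|=\epsilon$ and $|z-E|\le A\epsilon$, then for all $\theta$ and all $i,j\in\Z$,
\[
|\langle\delta_i,(H_\theta-z)^{-1}\delta_j\rangle|\le C\epsilon^{-1}e^{-c|i-j|/n}.
\]
\end{lemma}

\begin{proof}
Let $u:=(H_\theta-z)^{-1}\delta_j$ and $\Phi_s:=\sum_{i\ge s}|u_i|^2\le\epsilon^{-2}$. Fix $s>j$. Multiply the equation $(H_\theta u)_i=zu_i$ by $\bar u_i$, sum over $i\ge s$ and take imaginary parts. This gives
\[
\epsilon\Phi_s=|\operatorname{Im}(\bar u_sb_su_{s-1})|=|\det(\operatorname{Re}U_s,\operatorname{Im}U_s)| .
\]
Let $w$ be the shortest block of length at least $2$ which starts at $s$ and has $\epsilon\|w\|_E\ge1$. Its length is at most $n$. Blocks of length $2$ have bounded $\|\cdot\|_E$. By the difference equation, adding one site to a block of length at least $2$ increases its Gram form by at most a constant factor. So $\epsilon\|w\|_E\le C_3$.

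For real vectors $X,X'$ we have $X^T\Gamma_wX+X'^T\Gamma_wX'\ge2\|w\|_E|\det(X,X')|$, as one sees in a frame where $\Gamma_w$ is scalar. Combining this with Lemma \ref{gram}(3), we get
\[
2\Phi_s\le U_s^*\Gamma_w(E)U_s\le(1+AC_3)^2(\Phi_s-\Phi_{s+n}).
\]
Iteration proves the bound for $i\ge j$. The case $i<j$ follows because the matrix of the resolvent is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{main-dim}}

(1) It suffices to show that $\overline\dim_BZ_{\kappa,n_0}\le4/\kappa$. Fix $\theta$, let $n$ be large and put $\epsilon:=n^{-\kappa}$. Let $E\in Z_{\kappa,n_0}$, $z:=E+i\epsilon$ and $G:=(H_\theta-z)^{-1}$. Since $E\in\Sigma$, we have $\|G\|=1/\epsilon$. Let $G'$ be obtained from $G$ by deleting the entries at distance more than $n^2$ from the diagonal. By Lemma \ref{decay}, $\|G-G'\|\le1$ for large $n$, uniformly in $E$. In particular $\|G'\|\ge1/(2\epsilon)$.

Split $\Z$ into intervals of $n^2$ sites, and split a vector $\varphi=\sum_i\varphi_i$ accordingly. Then $\|G'\varphi\|^2\le3\sum_i\|G'\varphi_i\|^2$. So there is a unit vector $\varphi$, supported in one interval, such that $\psi:=G'\varphi$ has norm at least $1/(4\epsilon)$. The vector $\psi$ is supported on $3n^2$ consecutive sites, and
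\[
(H_\theta-z)\psi=\varphi-(H_\theta-z)(G-G')\varphi
\]
has bounded norm. Hence $\|(H_\theta-E)\psi\|\le C\epsilon\|\psi\|$. It follows that $E$ is within $C\epsilon$ of an eigenvalue of the restriction of $H_\theta$ to these sites.

There are at most $m(3n^2+1)$ different restrictions of this size. So $Z_{\kappa,n_0}$ is covered by $O(n^4)$ intervals of length $O(n^{-\kappa})$ for all large $n$, as required.

(2) By \eqref{carried} and (1), only eigenvalues remain to be excluded. We use Gordon's argument, as in \cite{DP}. Along a sequence of convergents $P/Q$ we have $Q|Q\alpha-P|\to0$. The function $K(n)$ in \eqref{slow} is constant on $[-Q,2Q]$ outside a set of phases of measure at most $3mQ|Q\alpha-P|$. So for a.e.\ $\theta$ there are infinitely many $Q$ with $T_{n+Q}=T_n$ for $-Q\le n<Q$. For such $Q$, the Cayley--Hamilton theorem shows that every solution satisfies
\[
\max\{\|U_{-Q}\|,\|U_Q\|,\|U_{2Q}\|\}\ge\|U_0\|/2 .
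\]
Thus no non-zero solution is square summable. \qed

\subsection{Proof of Theorem \ref{main-dyn}}

(1) This follows from $\NN(Z)=1$ and the inequality $2\|w\|_E\le\tr\Gamma_w(E)=\sum_j\|\xi_j\|^2$.

(2) Let $\theta$ satisfy \eqref{carried}. By linearity and density we may take $\psi=\delta_j$. Denote its spectral measure by $\mu_\psi$. Put $\kappa:=4/\rho$, and fix $n_0$ and $A\ge1$. For large $t$ let $\epsilon:=t^{-2}$ and $n:=\lceil t^{\rho/2}\rceil$. Then $\Lambda(E,n)\ge\log(1/\epsilon)$ on $Z_{\kappa,n_0}$. Let $\mathcal O$ be the $A\epsilon$-neighborhood of $Z_{\kappa,n_0}$ in $\R$, and define
\[
f(y):=\frac1{2\pi i}\int_{\mathcal O}e^{-itE}\Big(\frac1{y-E-i\epsilon}-\frac1{y-E+i\epsilon}\Big)dE=\int_{\mathcal O}\frac{e^{-itE}\,\epsilon\,dE}{\pi((y-E)^2+\epsilon^2)} .
\]
We have $|f|\le1$ on $\R$, and $|f(y)-e^{-ity}|\le A/t+2/A$ for $y\in Z_{\kappa,n_0}$. Hence
\[
\|e^{-itH_\theta}\psi-f(H_\theta)\psi\|\le A/t+2/A+2\mu_\psi(\R\setminus Z_{\kappa,n_0})^{1/2}.
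\]
Lemma \ref{decay}, with $A+1$ in place of $A$, gives $|\langle\delta_i,f(H_\theta)\psi\rangle|\le Ct^2e^{-c|i-j|/n}$. So the norm of $f(H_\theta)\psi$ on $\{|i|>t^\rho\}$ tends to zero. The upper limit of the norm of $e^{-itH_\theta}\psi$ on this set is therefore at most $2/A+2\mu_\psi(\R\setminus Z_{\kappa,n_0})^{1/2}$. Let $A\to\infty$ and $n_0\to\infty$, and use $\mu_\psi(Z)=1$. \qed

\section{Proof of the mismatch lemma}\label{sec-mismatch}

\subsection{A lemma on four matrices}

The next lemma is where two hyperbolic indices are needed.

\begin{lemma}\label{algebra}
Let $M_0,M_1,M_2,M_3\in SL(2,\R)$. Assume that $M_0$ is conjugate to a rotation by an irrational multiple of $\pi$, and that
\[
\tr(M_1M_0^{-1})>2,\qquad\tr(M_2M_1^{-1})>2 .
\]
Then there are $i_0,i_1,i_2\in\N$ such that one of the numbers
\[
\big|\tr(M_3M_2^{i_2}M_1^{i_1}M_0^{i_0+1})\big|,\qquad\big|\tr(M_3M_2^{i_2}M_1^{i_1+1}M_0^{i_0})\big|
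\]
is less than $2$ and the other is greater than $2$.
\end{lemma}

\begin{proof}
Assume the contrary. After a conjugation, $M_0\in SO(2)$. Put $F:=M_1M_0^{-1}$. Fix $i_1,i_2$ and let $W:=M_3M_2^{i_2}M_1^{i_1}$. With $R_\phi:=\cos\phi\,I+\sin\phi\,J$, define
\[
f_1(\phi):=\tr(WR_\phi),\qquad f_2(\phi):=\tr(WFR_\phi).
\]
The two traces in the statement are the values of $f_1$ and $f_2$ at $R_\phi=M_0^{i_0+1}$, and these rotations are dense in $SO(2)$. So there is no $\phi$ at which one of $|f_1|,|f_2|$ is less than $2$ and the other greater than $2$. Each $f_i$ is a sinusoid with mean zero, so $\{|f_i|>2\}$ is the interior of $\{|f_i|\ge2\}$. We conclude that
\begin{equation}\label{arcs}
\{|f_1|>2\}=\{|f_2|>2\}.
\end{equation}

The amplitude of $f_1$ is $(2+\tr W^TW)^{1/2}$. It exceeds $2$ unless $W\in SO(2)$. The same holds for $f_2$ and $WF$. Since $F\notin SO(2)$, the set \eqref{arcs} is not empty. Modulo $\pi$ it is an arc, whose midpoint and length determine the sinusoid up to sign. Hence $f_2=\pm f_1$.

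This means that $X:=W(F\mp I)$ satisfies $\tr X=\tr(XJ)=0$. So $X$ is symmetric with trace zero, and $X^TX=-(\det X)I$. In particular $\det X=2\mp\tr F\le0$, which selects the upper sign. Therefore
\[
(F-I)^T\,W^TW\,(F-I)=(\tr F-2)I .
\]
Since $F-I$ is invertible, the positive definite matrix $\Omega:=W^TW$ is the same for all $i_1,i_2\in\N$.

Comparing $i_1$ with $i_1+1$ gives $M_1^T\Omega M_1=\Omega$. Consequently $(M_3M_2^{i_2})^T(M_3M_2^{i_2})=\Omega$ for all $i_2$. Comparing $i_2$ with $i_2+1$ gives $M_2^T\Omega M_2=\Omega$. So $M_2M_1^{-1}$ preserves a positive definite form, and its trace is at most $2$. This is a contradiction.
\end{proof}

\subsection{A common frame}

\begin{lemma}\label{frame}
Assume \eqref{bounded} and put $g:=\|A_0\|_{E_0}$. In a frame where $\Gamma_{A_0}(E_0)=gI$, we have
\[
\|M_w(E_0)\|\le C(L),\qquad\Gamma_w(E_0)\le C(L)\,gI\qquad\text{for }w\in\{A_0,A_1,A_2,Y\}.
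\]
\end{lemma}

\begin{proof}
By \eqref{concat}, $\Gamma_V$ is a sum of eight non-negative forms, one for each factor of $V=A_0A_0A_1A_1A_2A_2YA_0$. Let $\Gamma'$ be the form of a factor other than $Y$. Then $\Gamma'\le\Gamma_V$ and $\det\Gamma'\ge e^{-2L}\det\Gamma_V$. So both eigenvalues of $\Gamma_V^{-1}\Gamma'$ are at least $e^{-2L}$. It follows that each of the eight forms is at most $e^{2L}\Gamma'$.

Write $\lesssim$ and $\asymp$ for inequalities of forms up to factors depending on $L$. Comparing adjacent factors of $V$, we get
\[
M_{A_i}^T\Gamma_{A_i}M_{A_i}\asymp\Gamma_{A_i}\quad(i=0,1,2),\qquad M_{A_i}^T\Gamma_{A_{i+1}}M_{A_i}\asymp\Gamma_{A_i}\quad(i=0,1).
\]
If $\Gamma_{A_i}\asymp gI$, the first relation bounds $\|M_{A_i}\|=\|M_{A_i}^{-1}\|$, and the second then gives $\Gamma_{A_{i+1}}\asymp gI$. Starting from $i=0$, we obtain the lemma for $A_0,A_1,A_2$. The last three factors of $V$ give
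\[
M_{A_2}^T\Gamma_YM_{A_2}\lesssim\Gamma_{A_2},\qquad(M_YM_{A_2})^T\Gamma_{A_0}(M_YM_{A_2})\lesssim\Gamma_{A_2},
\]
which proves it for $Y$.
\end{proof}

\subsection{Proof of Lemma \ref{mismatch}}

Suppose that the lemma fails for some $L$. Then for each $\nu\in\N$ there are a base and an energy $E_0$ which satisfy \eqref{bounded} but not the conclusion with this $\nu$. For each $\nu$ use the number $g$ and the frame of Lemma \ref{frame}, and consider the entire functions
\[
t\mapsto M_w(E_0+t/g),\qquad w=A_0,A_1,A_2,Y .
\]
By Lemmas \ref{frame} and \ref{gram}(2), they are bounded by $C(L)e^{2C(L)|t|}$. By Montel's theorem, along a subsequence of $\nu$ they converge locally uniformly to entire functions $M_0(t),M_1(t),M_2(t),M_3(t)$. For real $t$ these lie in $SL(2,\R)$, and by \eqref{two-traces} they satisfy the two trace inequalities of Lemma \ref{algebra}.

By \eqref{bounded}, $|\tr M_0(0)|\le1$. By Lemma \ref{gram}(4), $|(\tr M_0)'(0)|\ge\sqrt3$. Choose $t_0\in(0,1)$ with $|\tr M_0|<2$ on $[-t_0,t_0]$. Since $\tr M_0$ is not constant, there is $t_1\in(-t_0,t_0)$ at which $M_0(t_1)$ is conjugate to a rotation by an irrational multiple of $\pi$.

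Apply Lemma \ref{algebra} at $t_1$ to obtain $i_0,i_1,i_2$. By continuity there is a non-degenerate compact interval $\mathcal T\subset[-t_0,t_0]$ on which one of the two traces has modulus less than $2$ and the other has modulus greater than $2$. By Lemma \ref{children}, these traces are the limits of the discriminants of the neighboring children $\omega(i_0+1,i_1,i_2)$ and $\omega(i_0,i_1+1,i_2)$. Call the children $\omega$ and $\omega'$, with $\omega$ corresponding to the smaller trace. There is $\gamma>0$ such that, for all large $\nu$ in the subsequence,
\[
|D_\omega|<2\quad\text{and}\quad|D_{\omega'}|\ge2\cosh\gamma\qquad\text{on }\ \mathcal I:=E_0+\mathcal T/g .
\]
Moreover $|D_{\omega_0}|<2$ on $E_0+[-t_0,t_0]/g$, so $\mathcal I$ lies in the band of $\omega_0$ containing $E_0$.

A period of $h^\omega$ contains $A_0$. So Lemma \ref{gram}(4), (1) and (3) give
\[
\pi Q\,\NN_\omega(\mathcal I)\ge\int_{\mathcal I}\|A_0\|_E\,dE\ge\frac g4\,|\mathcal I|=\frac{|\mathcal T|}4 .
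\]
Finally, $Q\le(i_0+i_1+i_2+3)q$. The numbers $\gamma,|\mathcal T|,i_0,i_1,i_2$ do not depend on $\nu$. Hence the conclusion of the lemma holds for all large $\nu$ in the subsequence, a contradiction. \qed

\end{document}
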